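\documentclass[leqno,12pt]{amsart}
\usepackage{geometry,times,amsmath,amssymb,amsthm,hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\H{\mathbb{H}}
\def\AA{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\VV{\mathcal{V}}
\def\EEE{\mathfrak{E}}
\def\FFF{\mathfrak{F}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\D{\mathrm{D}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Geo}{Geo}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[Geometric stability conditions with the same central charge]{Geometric stability conditions with the same central charge on the three-dimensional projective space}
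\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a surface, a stability condition in which all points are stable is determined by its central charge, up to shift.
We show that this fails on $\P^3$, even for the central charge $-\int e^{-B-\ii\omega}\ch$.
In fact, the connected component of the geometric locus which contains Macr\`i's stability conditions has infinitely many points with one and the same central charge.
We also identify, on every threefold, an additional datum which restores uniqueness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Macr\`i proved in \cite{Mac14} the generalized Bogomolov--Gieseker inequality of \cite{BMT} for $\P^3$.
It yields a family of Bridgeland stability conditions in which all skyscraper sheaves are stable.
For each $u=\beta+\ii\omega$ in the upper half-plane, this family has a member $\sigma_u$ with central charge
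\[
Z_u=-\int e^{-uH}\ch .
\]

We call a stability condition \emph{geometric} if all skyscraper sheaves are stable of phase $1$ and central charge $-1$.
We write $\Geo(X)\subset\Stab(X)$ for the subspace they form, and $\Geo^\dagger(\P^3)$ for the connected component containing Macr\`i's family.

On a surface, the central charge is injective on $\Geo(X)$, see \cite[Section 10]{Bri08} and \cite{Dell}.
The geometric locus can therefore be described as a set of central charges.
This is the first step in the study of the stability manifolds of K3 surfaces \cite{Bri08} and of $\P^2$ \cite{Li17}.
Our main result is that no such description exists for $\P^3$.

\begin{Thm}\label{thm:main}
There are infinitely many stability conditions in $\Geo^\dagger(\P^3)$ with the same central charge.
The same holds for a connected component of $\Geo(\P^n)$, for every $n\geq3$.
\end{Thm}

Uniqueness fails for the members of Macr\`i's family as well.
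The stability conditions $\sigma^a_{\alpha,\beta}$ in the next statement are recalled in Section \ref{subsec:doubletilt}.

\begin{Thm}\label{thm:standard}
\textup{(a)} If $0<|u|\leq\frac14$ and $0<\arg u<\frac\pi3$, then $\Geo^\dagger(\P^3)$ contains a stability condition $\tau_u\neq\sigma_u$ with central charge $Z_u$.

\textup{(b)} For every $N$, some $\sigma^a_{\alpha,\beta}$ shares its central charge with at least $N$ other points of $\Geo^\dagger(\P^3)$.
\end{Thm}

The examples are built from exceptional collections of vector bundles which begin with a line bundle.
For these there is a simple criterion for the stability of points, Proposition \ref{prop:criterion}.
On $\P^n$, a vector bundle can have any phase in an interval of length $n$ without destabilizing a point.
When $n\geq3$ there is room to move its phase by $2$, a change which the central charge does not record.
To obtain Theorem \ref{thm:main}, we apply this to an infinite sequence of exceptional bundles whose central charges tend to zero.

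On a threefold, every failure of uniqueness is detected by sheaves in this way.
For $\sigma=(Z,\PP)$, set
\[
\VV_\sigma:=\{G\in\Coh(X)\,:\,G[2]\in\PP((0,1])\}.
\]

\begin{Thm}\label{thm:comparison}
On a smooth projective threefold, a geometric stability condition $\sigma$ is determined by its central charge together with $\VV_\sigma$.
\end{Thm}

We mention the closest earlier work.
\begin{itemize}
\item Stability conditions exist on all smooth projective varieties \cite{Li26}, and a corrected generalized Bogomolov--Gieseker inequality holds on all threefolds \cite{LLPZ}.
Geometric stability conditions on $\P^3$ are studied further in \cite{WZ}.
\item On powers of an elliptic curve, the central charge and the phase of points do determine a stability condition, see \cite[Theorem 5.1]{Li26}.
\item Spherical twists are used in \cite{Nor,OY} to disconnect stability manifolds and geometric loci of other threefolds.
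Our examples use no autoequivalence, and they lie in a single component of the geometric locus.
\item The stability conditions attached to exceptional collections come from \cite{Mac07}, and the description of points as quiver representations from \cite{Bon,BePr}.
The sequence of bundles in Section \ref{sec:P3} is the one that governs the stability manifold of the Kronecker quiver \cite{Mac07,DK}.
\end{itemize}

Our results fall short of a description of $\Geo^\dagger(\P^3)$.
We do not decide whether it is contractible, whether $\Stab(\P^3)$ is connected, or whether $Z_u$ determines $\sigma_u$ when $\omega$ is large.

In Section \ref{sec:applications} we show that the quadratic form of the generalized Bogomolov--Gieseker inequality fails for $\tau_u$, and we treat the central charge $Z_u$ on $\P^n$.

\subsection*{Notation}
We work over $\C$.
Stability conditions are those of \cite{Bri07}, and are assumed to be numerical and to have the support property.
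On $\P^n$, we write $H$ for the hyperplane class and regard each $\ch_i$ as a rational number.
The open upper half-plane is $\H$, and on it $\arg$ takes values in $(0,\pi)$.

\section{Geometric stability conditions}\label{sec:geometric}

In this section we recall the double tilt, prove Theorem \ref{thm:comparison}, and construct geometric stability conditions from exceptional collections.

\subsection{The double tilt}\label{subsec:doubletilt}

Let $\alpha>0$, $\beta\in\R$, and $\ch^\beta=e^{-\beta H}\ch$.
The heart $\Coh^\beta(\P^3)$ is generated by the slope-stable sheaves of slope $>\beta$, the torsion sheaves, and the shifts $F[1]$ of slope-stable sheaves of slope $\leq\beta$.
Tilting it at the value $0$ of
\[
\nu_{\alpha,\beta}=\frac{\ch_2^\beta-\frac{\alpha^2}{2}\ch_0}{\ch_1^\beta}
\]
gives a heart $\AA^{\alpha,\beta}$.
We use the following known facts.

\begin{Thm}[{\cite{Mac14}, \cite[Section 8]{BMS}}]\label{thm:known}
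For $a>\frac{\alpha^2}6$, the heart $\AA^{\alpha,\beta}$ and the central charge
\[
Z^a_{\alpha,\beta}=\bigl(-\ch_3^\beta+a\ch_1^\beta\bigr)+\ii\Bigl(\ch_2^\beta-\frac{\alpha^2}2\ch_0\Bigr)
\]
define a geometric stability condition $\sigma^a_{\alpha,\beta}$, which depends continuously on the parameters.
For $\alpha^2<K<6a$, its semistable objects satisfy
\begin{equation}\label{eq:Q}
Q_K^\beta:=K(\ch_1^2-2\ch_0\ch_2)+4(\ch_2^\beta)^2-6\ch_1^\beta\ch_3^\beta\geq0 .
\end{equation}
\end{Thm}

Taking $\alpha=\omega/\sqrt3$ and $a=\omega^2/2$, and multiplying the imaginary part by $\omega$, gives $\sigma_u$.
Line bundles, shifted into $\Coh^\beta(\P^3)$, are $\nu_{\alpha,\beta}$-stable \cite[Proposition 7.4.1]{BMT}.

\subsection{Comparison on a threefold}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $\sigma$ be geometric, with heart $\AA_\sigma=\PP((0,1])$ and t-structure $(\D_\sigma^{\leq0},\D_\sigma^{\geq0})$.
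We omit the subscript for the standard t-structure.

We first argue as in \cite[Lemma 10.1]{Bri08}.
For $E\in\AA_\sigma$, Serre duality gives $\Hom(E,\OO_x[k])=0$ unless $0\leq k\leq3$.
For $k=3$ this group is dual to $\Hom(\OO_x,E)$, which is non-zero only if $\OO_x$ is one of the finitely many stable factors of $E$.
Thus $E$ is a complex of vector bundles in degrees $[-3,0]$ whose first differential is generically injective, hence injective.
So $\AA_\sigma\subset\D^{[-2,0]}$, and therefore
\begin{equation}\label{eq:amplitude}
\D_\sigma^{\leq0}\subset\D^{\leq0}\subset\D_\sigma^{\leq2}.
\end{equation}

Now let $\tau$ be geometric, with the same central charge $Z$ and with $\VV_\tau=\VV_\sigma$.
Let $E\in\AA_\tau$.
By \eqref{eq:amplitude} there is a triangle
\[
E'\to E\to G,\qquad E'\in\D_\sigma^{\leq1},\quad G\in\AA_\sigma[-2].
\]
Both $E$ and $E'[1]$ lie in $\D^{\leq0}$, while $G\in\D^{\geq0}$.
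Hence $G$ is a sheaf, and $G\in\VV_\sigma=\VV_\tau$.
Then $\Hom(E,G)=0$, which forces $G=0$.
We conclude that $\D_\tau^{\leq0}\subset\D_\sigma^{\leq1}$, or equivalently $\D_\sigma^{\geq1}\subset\D_\tau^{\geq0}$.
The same holds with $\sigma$ and $\tau$ exchanged.

Consider next the triangle
\[
E''\to E\to M,\qquad E''\in\D_\sigma^{\leq0},\quad M\in\AA_\sigma[-1].
\]
By the previous step, $E''[1]\in\D_\tau^{\leq0}$ and $M\in\D_\tau^{\geq0}$.
Hence $M\in\AA_\tau$.
If $M\neq0$, then both $Z(M)$ and $-Z(M)$ lie in $\H\cup\R_{<0}$, which is impossible.
So $\D_\tau^{\leq0}\subset\D_\sigma^{\leq0}$.
By symmetry the two hearts agree, and $\sigma=\tau$.
\end{proof}

\subsection{Exceptional collections}\label{subsec:collections}

Let $n\geq2$.
We start from Beilinson's collection on $\P^n$,
\[
\EEE_0=\bigl(\Omega^n(n),\ldots,\Omega^1(1),\OO\bigr),\qquad\Omega^n(n)=\OO(-1).
\]
By \cite{GR} and \cite[Section 9]{Bon}, all its iterated mutations are full strong exceptional collections of vector bundles.
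The right mutation replaces an adjacent pair $(E,F)$ by $(F,R_FE)$, where
\begin{equation}\label{eq:mutation}
0\to E\to\Hom(E,F)^*\otimes F\to R_FE\to0 .
\end{equation}

\begin{Def}
A collection $\EEE=(F_n,\ldots,F_0)$ is \emph{pointed} if it is obtained from $\EEE_0$ by mutations which do not involve the first object $F_n=\OO(-1)$.
\end{Def}

Set $S_j:=F_j[j]$.
By \cite[Lemma 3.14]{Mac07}, the extension-closure $\AA_\EEE$ of $S_0,\ldots,S_n$ is a heart of finite length, with simple objects $S_j$.
Suppose that, for some $\theta\in(0,1)$, all the $Z(S_j)$ lie in $e^{\ii\pi\theta}\H$.
Then there is a unique stability condition $\sigma(\EEE,Z)$ with central charge $Z$ and $\PP((\theta,\theta+1])=\AA_\EEE$.
It is independent of the choice of $\theta$, it varies continuously with $Z$, and each $S_j$ is stable for it.

\begin{Lem}\label{lem:subobjects}
Let $\EEE$ be pointed.
Then $\OO_x\in\AA_\EEE$ for all $x\in\P^n$, and $[\OO_x]=\sum r_j[S_j]$ with $r_n=1$.
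Every proper non-zero subobject $A$ of $\OO_x$ has class
\[
[A]=\sum_{j=0}^kd_j[S_j],\qquad\text{with }k\leq n-1\text{ and }1\leq d_j\leq r_j .
\]
\end{Lem}

\begin{proof}
Since $F_j$ is a vector bundle, $\Hom(S_j,\OO_x[k])$ is non-zero exactly for $k=j$, and $\Hom(\OO_x,S_j[k])$ exactly for $k=n-j$.
There are no morphisms of negative degree in either direction, so $\OO_x\in\AA_\EEE$.
Its only simple subobject is $S_0$, and its only simple quotient is $S_n$.
By semiorthogonality, $r_n=\chi(\OO_x,S_n)=\rk F_n=1$.
As $\OO_x/A$ surjects onto $S_n$, the object $A$ has no factor $S_n$.

Since $\EEE$ is strong, $\Ext^1(S_j,S_l)=0$ unless $l=j-1$.
Suppose that $A$ has no factor $S_j$.
Then $A=A'\oplus A''$, where the factors of $A'$ have index $<j$ and those of $A''$ have index $>j$.
A simple subobject of $A''$ would be a simple subobject of $\OO_x$ other than $S_0$.
Hence $A''=0$.
\end{proof}

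A central charge with $Z(\OO_x)=-1$ is determined by the numbers $w_j:=Z(S_j)$, for $j<n$.
Let $U(\EEE)$ be the set of those for which
\begin{equation}\label{eq:U}
w_j\in\H\quad\text{and}\quad\arg w_j>\arg w\qquad\text{for all }j<n,
\end{equation}
where $w:=-Z(S_n)=1+\sum_{j<n}r_jw_j$.

\begin{Prop}\label{prop:criterion}
For every pointed collection $\EEE$ and every $Z\in U(\EEE)$, the stability condition $\sigma(\EEE,Z)$ is defined and geometric.
All these stability conditions lie in the same connected component of $\Geo(\P^n)$.
\end{Prop}

\begin{proof}
Choose $\theta$ with $\arg w<\pi\theta<\min_j\arg w_j$.
Then all the $Z(S_j)$ lie in $e^{\ii\pi\theta}\H$.
By Lemma \ref{lem:subobjects}, a proper non-zero subobject of $\OO_x$ has central charge in $\H$, hence phase $<1$.
This proves the first assertion.

The set $U(\EEE)$ is path-connected.
Indeed, it is preserved by multiplying all the $w_j$ by $\epsilon\in(0,1]$.
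Moreover, any compact path in $\H^n$ lies in $U(\EEE)$ after multiplication by a small enough $\epsilon$.

It remains to connect $U(\EEE)$ to $U(\EEE')$, when $\EEE'$ is the right mutation of $\EEE$ at $(F_j,F_{j-1})$, with $1\leq j\leq n-1$.
The simple objects of $\AA_{\EEE'}$ are $S'_l=S_l$ for $l\neq j-1,j$, the shift $S'_j=S_{j-1}[1]$, and an object $S'_{j-1}$.
By \eqref{eq:mutation}, the last one fits into an exact sequence in $\AA_\EEE$,
\[
0\to S_{j-1}^{\oplus h}\to S'_{j-1}\to S_j\to0,\qquad\text{and}\qquad\Hom(S'_{j-1},S_{j-1})=0 .
\]
Fix a small $\epsilon>0$.
For $t\in[\frac12,\frac54]$, define $Z_t$ by
\[
Z_t(\OO_x)=-1,\qquad Z_t(S'_j)=\epsilon^2e^{\ii\pi t},\qquad Z_t(S'_l)=\ii\epsilon\quad(l\neq j,n).
\]
Then $Z_t(S'_n)$ has phase in $(1,\frac98)$.
So $\sigma_t:=\sigma(\EEE',Z_t)$ is defined, with $\theta=\frac38$.
A proper non-zero subobject of $\OO_x$ has a factor $S'_0$ and no factor $S'_n$.
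Since $j\neq0$, its central charge has imaginary part at least $\epsilon-r'_j\epsilon^2>0$.
Thus $\sigma_t$ is a path in $\Geo(\P^n)$, and $Z_{1/2}\in U(\EEE')$.

At the other end, $Z_{5/4}(S_{j-1})=\epsilon^2e^{\ii\pi/4}$ and $Z_{5/4}(S_j)=\ii\epsilon+O(\epsilon^2)$.
Hence $Z_{5/4}\in U(\EEE)$.
Let $\PP$ be the slicing of $\sigma(\EEE,Z_{5/4})$.
The heart $\PP((\frac38,\frac{11}8])$ clearly contains $S'_l$ for $l\neq j-1$.
It contains $S'_{j-1}$ as well: every non-zero quotient of $S'_{j-1}$ in $\AA_\EEE$ has the factor $S_j$, and so has central charge $\ii\epsilon+O(\epsilon^2)$.
This heart therefore contains $\AA_{\EEE'}$, hence equals it.
We conclude that $\sigma_{5/4}=\sigma(\EEE,Z_{5/4})$.
\end{proof}

\section{The case of the projective space}\label{sec:P3}

In this section we prove Theorems \ref{thm:main} and \ref{thm:standard}.
Let $n\geq3$.

Set $P_0=\OO$, $P_1=\OO(1)$, and $P_{k+1}=R_{P_k}P_{k-1}$.
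By induction, $\Hom(P_{k-1},P_k)$ has dimension $n+1$.
So we have exact sequences
\begin{equation}\label{eq:P}
0\to P_{k-1}\to P_k^{\oplus(n+1)}\to P_{k+1}\to0\qquad(k\geq1).
\end{equation}
Since $R_\OO\Omega^1(1)=\OO(1)$, repeated mutation turns the last pair of $\EEE_0$ into $(P_k,P_{k+1})$.
We then mutate $\Omega^2(2)$ through $P_k$:
\begin{equation}\label{eq:G}
0\to\Omega^2(2)\to P_k^{\oplus a_k}\to G_k\to0,\qquad a_k=\chi(\Omega^2(2),P_k).
\end{equation}
As $n\geq3$, the bundle $\Omega^2(2)$ is not the first object of the collection.
We obtain pointed collections
\[
\FFF_k=\bigl(\Omega^n(n),\ldots,\Omega^3(3),\,P_k,\,G_k,\,P_{k+1}\bigr)\qquad(k\geq0),
\]
with $S_0=P_{k+1}$, $S_1=G_k[1]$ and $S_2=P_k[2]$.

\begin{Lem}\label{lem:distinct}
If $k<l$ and $Z\in U(\FFF_k)\cap U(\FFF_l)$, then $\sigma(\FFF_k,Z)\neq\sigma(\FFF_l,Z)$.
\end{Lem}

\begin{proof}
The bundle $P_{k+1}$ is stable of phase in $(0,1)$ for the first stability condition.
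The bundle $P_l$ is stable of phase in $(-2,-1)$ for the second.
If the two were equal, we would have $\Hom(P_{k+1},P_l)=0$.
But, by \eqref{eq:P}, $P_l$ is a quotient of a direct sum of copies of $P_{k+1}$.
\end{proof}

The next result identifies the component in Proposition \ref{prop:criterion}.
Its proof is given at the end of the section.

\begin{Lem}\label{lem:component}
For $n=3$, the stability conditions of Proposition \ref{prop:criterion} lie in $\Geo^\dagger(\P^3)$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda>1$ satisfy $\lambda+\lambda^{-1}=n+1$.
By \eqref{eq:P}, we have $a_{k+1}=(n+1)a_k-a_{k-1}$.
So $a_k$ is a linear combination of $\lambda^k$ and $\lambda^{-k}$, and we can choose $c>0$ with
\[
c\,a_k\lambda^{-k}<1\qquad\text{for all }k\geq0 .
\]
By Lemma \ref{lem:subobjects}, the classes of $\OO_x$, $\OO$, $\OO(1)$ and $\Omega^j(j)$, for $2\leq j\leq n-1$, form a basis of the Grothendieck group.
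Define $Z$ by
\[
Z(\OO_x)=-1,\qquad Z(\OO)=\ii c,\qquad Z(\OO(1))=\ii c\lambda^{-1},\qquad Z(\Omega^j(j)[j])=\ii .
\]
Then \eqref{eq:P} and \eqref{eq:G} give
\[
Z(P_k)=\ii c\lambda^{-k},\qquad Z(G_k[1])=\ii\bigl(1-c\,a_k\lambda^{-k}\bigr).
\]
Hence, for each collection $\FFF_k$, all the $w_j$ lie on the positive imaginary axis, while $w$ has real part $1$.
Condition \eqref{eq:U} holds, so $Z\in U(\FFF_k)$ for every $k$.
The theorem follows from Proposition \ref{prop:criterion} and Lemmas \ref{lem:distinct} and \ref{lem:component}.
\end{proof}

For the rest of the section, $n=3$.
We have
\[
\ch(\Omega^1(1))=\Bigl(3,-1,-\frac12,-\frac16\Bigr),\qquad\ch(\Omega^2(2))=\Bigl(3,-2,0,\frac23\Bigr).
\]

\begin{proof}[Proof of Theorem \ref{thm:standard}]
For (a), we check that $Z_u\in U(\EEE_0)$.
A direct computation gives
\begin{align*}
6w_0&=u^3, & 6w_1&=-1+3u-3u^2-3u^3,\\
6w_2&=-4+6u^2+3u^3, & 6w&=(1+u)^3 .
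\end{align*}
Since $0<\arg u<\frac\pi3$, both $w_0$ and $w_2$ lie in $\H$.
So does $w_1$, because $\Im(6w_1)=\omega(3-6\beta-9\beta^2+3\omega^2)$ and $0<\beta\leq\frac14$.

The bound $|u|\leq\frac14$ implies that $w_1$ and $w_2$ have negative real part, and that $\arg w=3\arg(1+u)<\frac\pi2$.
Finally, $\arg w_0=3\arg u>\arg w$.
Thus \eqref{eq:U} holds, and $\tau_u:=\sigma(\EEE_0,Z_u)$ lies in $\Geo^\dagger(\P^3)$.

The sheaf $\OO$ is $\tau_u$-stable of phase in $(0,1)$.
On the other hand, $\OO[1]\in\Coh^\beta(\P^3)$ since $\beta>0$.
So $\OO$ is not in the heart of $\sigma_u$, and $\tau_u\neq\sigma_u$.

For (b), let $0<\eta<\frac18$ and take
\begin{equation}\label{eq:parameters}
\beta=\frac12,\qquad\alpha^2=\frac14-2\eta,\qquad a=\frac1{24}>\frac{\alpha^2}6 .
\end{equation}
Then $Z=Z^a_{\alpha,\beta}$ satisfies
\[
Z(\OO(t))=-\frac16\,t\Bigl(t-\frac12\Bigr)(t-1)+\ii\Bigl(\frac{t(t-1)}2+\eta\Bigr).
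\]
In particular $Z(\OO)=Z(\OO(1))=\ii\eta$.
Using $[\Omega^2(2)]=4[\OO(-1)]-[\OO(-2)]$, we find
\[
Z(P_k)=\ii\eta\rk P_k,\qquad Z(G_k[1])=-\frac12+\ii(1-\eta\rk G_k),\qquad w=\frac12+\ii(1+\eta).
\]
Hence $Z\in U(\FFF_k)$ whenever $\eta\rk G_k<1$.
For small $\eta$ this holds for $k=0,\ldots,N$, and we conclude by Lemmas \ref{lem:distinct} and \ref{lem:component}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:component}]
Take the parameters \eqref{eq:parameters}, and write $\AA=\AA^{\alpha,\beta}$ and $Z=Z^a_{\alpha,\beta}$.
The bundle $G_0=\Omega^1(2)$ has rank $3$, so $Z\in U(\FFF_0)$ by the computation above.
It suffices to prove that $\sigma(\FFF_0,Z)=\sigma^a_{\alpha,\beta}$.

The heart $\BB:=\AA_{\FFF_0}$ is generated by $\OO(1)$, $\Omega^1(2)[1]$, $\OO[2]$ and $\OO(-1)[3]$.
Tilt-stability of line bundles gives $\OO(1),\OO(-1)[2]\in\AA$.
The bundle $\Omega^1(2)$ is slope-stable of slope $\frac23>\beta$.
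So the two middle generators lie in $\Coh^\beta(\P^3)[1]\subset\langle\AA,\AA[1]\rangle$.
Therefore $\BB\subset\langle\AA,\AA[1]\rangle$.
By \cite[Lemma 1.1.2]{Pol}, $\BB$ is the tilt of $\AA$ at the torsion pair $(\AA\cap\BB,\ \AA\cap\BB[-1])$.

Choose $\theta\in(0,1)$ such that $Z$ sends the non-zero objects of $\BB$ to $e^{\ii\pi\theta}\H$.
Let $\PP$ be the slicing of $\sigma^a_{\alpha,\beta}$.
The torsion class is closed under quotients and its objects have phase $>\theta$, so it lies in $\PP((\theta,1])$.
Dually, the torsion-free class lies in $\PP((0,\theta])$.
Hence $\BB=\PP((\theta,\theta+1])$, as required.
\end{proof}

\section{An application}\label{sec:applications}

Inequality \eqref{eq:Q} for $\sigma_u$ involves only the parameters of $Z_u$.
One might hope to deduce it from the central charge and the stability of points, without reference to the double tilt.
This is impossible.

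\begin{Cor}\label{cor:BG}
\textup{(a)} Let $u$ be as in Theorem \ref{thm:standard}.
The inequality $Q^\beta_{\omega^2}\geq0$ holds for all $\sigma_u$-semistable objects, but fails for a $\tau_u$-stable vector bundle.

\textup{(b)} Let $Z$ be the central charge constructed in the proof of Theorem \ref{thm:main}.
No single quadratic form gives the support property for all geometric stability conditions with central charge $Z$.
\end{Cor}

\begin{proof}
The first assertion in (a) is part of Theorem \ref{thm:known}.
The bundle $\Omega^1(1)$ is $\tau_u$-stable, and
\[
Q^\beta_{\omega^2}(\Omega^1(1))=4\bigl(|u|^2-\beta\bigr).
\]
This is negative, since $\beta>\frac12|u|\geq2|u|^2$.

For (b), the bundle $P_k$ is $\sigma(\FFF_k,Z)$-stable, and $Z(P_k)\to0$.
The classes $[P_k]$ are non-zero lattice vectors.
Hence a quadratic form which is negative definite on $\ker Z$ is negative on $[P_k]$ for $k\gg0$.
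\end{proof}

In higher dimension, the number of geometric stability conditions with central charge $Z_u$ grows with $n$.

\begin{Ex}\label{ex:Pn}
Let $n\geq3$ and fix $\vartheta\in(\pi-\frac\pi n,\pi)$.
We claim that, for $u=\rho e^{\ii\vartheta}$ with $\rho>0$ small, there are at least $\lceil n/2\rceil$ geometric stability conditions on $\P^n$ with central charge $Z_u$.

For $0\leq j\leq n-1$, move $\OO$ to the left $j$ times in $\EEE_0$.
This gives the pointed collection
\[
\EEE_j=\bigl(\Omega^n(n),\ldots,\Omega^{j+1}(j+1),\,\OO,\,\Omega^{j-1}(j),\ldots,\Omega^1(2),\OO(1)\bigr).
\]
Put $s_i=[\Omega^i(i)[i]]$.
The Koszul resolution of a point gives $[\OO_x]=s_0+\dots+s_n$.
Modulo $[\OO]$, the simple objects of $\AA_{\EEE_j}$ other than $\OO[j]$ have classes $s_1,\ldots,s_n$, in this order.
Each of them thus occurs exactly once in $\OO_x$.
By Lemma \ref{lem:subobjects}, a proper non-zero subobject of $\OO_x$ is either $\OO$, which requires $j=0$, or has class $s_1+\dots+s_k$ with $1\leq k\leq n-1$, up to a bounded multiple of $[\OO]$.

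We have $s_i=\sum_{l=0}^i(-1)^{i-l}\binom{n+1}{i-l}[\OO(l)]$.
It follows that
\[
n!\,\ch_n(s_i)=A(n,i-1),\qquad(n-1)!\,\ch_{n-1}(s_1+\dots+s_k)=A(n-1,k-1),
\]
where the Eulerian number $A(m,d)$ counts permutations of $m$ letters with $d$ descents.
These numbers are positive for $1\leq i\leq n$ and $1\leq k\leq n-1$.

Now let $j$ be even.
Then $Z_u(\OO[j])=-(-u)^n/n!$ has a fixed argument in $(0,\pi)$.
Since $Z_u=-\ch_n+u\ch_{n-1}+O(\rho^2)$, the central charges of the other simple objects tend to negative real numbers as $\rho\to0$.
So $\sigma(\EEE_j,Z_u)$ is defined for small $\rho$.
The same expansion shows that every proper non-zero subobject of $\OO_x$ has central charge in $\H$.
Thus $\sigma(\EEE_j,Z_u)$ is geometric.
In it, $\OO$ is stable of phase in $(-j,1-j)$, so different values of $j$ give different stability conditions.
\end{Ex}

\end{document}
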